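\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\tl}{\tilde t}

\title{\textsf{Boundary traces and new elliptic\\ integrable many-body systems}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct an elliptic relativistic many-body system of type $A_{n-1}$ with ten coupling
constants and prove that it is completely integrable for every $n\geq3$. Its first Hamiltonians
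are traces of two scalar dynamical boundary matrices, and van Diejen's nine-coupling model is a
reduction of it. The proof rests on a commutativity criterion valid for all root systems not of
type $C$. The same criterion gives a second integrable family of type $A_{n-1}$, with $n+7$
couplings, and an integrable system of type $G_2$ with six couplings.
\end{abstract}

\centerline{MSC: 81R12, 39A70, 33E05}
\centerline{Keywords: Integrable systems; Elliptic difference operators; Reflection algebras}

\section{Introduction}

Dynamical reflection algebras \cite{BPO} extend Sklyanin's theory of integrable boundaries
\cite{Sk} to face models. One of their main uses is to produce many-body Hamiltonians. Two scalar
boundary matrices $K^\pm$, depending on the positions of the particles, give a difference operator
of the form
\begin{equation}\label{eq:tr}
H=\mathrm{Tr}\big(e^{\partial}K^-e^{\mp\partial}K^+\big),
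\end{equation}
where $e^\partial$ is the diagonal matrix of shifts. The upper sign belongs to the boundary algebra
of \cite{BPO} and the lower sign to the algebra found by Avan and Ragoucy \cite{AR}. These authors
obtained in this way a rational Hamiltonian resembling that of Ruijsenaars and Schneider, and
proposed fusion and dressing as a route to higher integrals. The underlying question is whether such
traces lead to new systems with a complete set of independent commuting Hamiltonians.

The question is hardest at the elliptic level, where few systems are known. The classical ones are
Ruijsenaars' model \cite{Ru}, which is a trace for a periodic chain \cite{Ha}, its analogues for
other root systems \cite{Ch}, and van Diejen's $BC$ model with nine couplings \cite{vD,KH1,Ra}.
Gauge theory suggests that there are more. Razamat found operators of types $A_2$ and $A_3$
\cite{Raz}. Nazzal, Nedelin and Razamat \cite{NNR} argued that every six-dimensional superconformal
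theory with a five-dimensional gauge theory description should give an elliptic integrable system.
They derived the operators for $SU(n)$ with $2n+4$ fundamental fields, in which all couplings are
external fields.

We construct here a system with two pair couplings $t,\tl$ and eight external couplings
$a_1,\dots,a_4,b_1,\dots,b_4$. Let $0<|p|<1$ and
$\theta(u)=\prod_{k\ge0}(1-p^ku)(1-p^{k+1}/u)$. Throughout the paper $q\in\CC^*$ satisfies
$q^k\notin p^\ZZ$ for all $k\geq1$. The positions obey $x_1\cdots x_n=1$, and $T_i$ multiplies $x_i$
by $q$. Put $a=\prod_sa_s$, $b=\prod_sb_s$ and
\begin{equation}\label{eq:Aij}
A_{ij}=\frac{\prod_{s=1}^4\theta(a_sx_i)\,\theta(b_s/x_j)}{\theta(x_i/x_j)\,\theta(qx_i/x_j)}
\prod_{k\ne i,j}\frac{\theta(tx_ix_k)\,\theta(\tl/x_jx_k)}{\theta(x_i/x_k)\,\theta(x_k/x_j)}\,.
\end{equation}
The first Hamiltonians are simplest when $ab(t\tl)^{n-2}=p^2q^2$. They then read
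\begin{equation}\label{eq:Hbal}
H(z)=\sum_{i\ne j}A_{ij}\;\theta\Big(\frac z{x_ix_j}\Big)\,
\theta\Big(\frac{a\,t^{n-3}\,\tl}{qz\,x_ix_j}\Big)\,\big(T_iT_j^{-1}-1\big).
\end{equation}
This constraint on the couplings is not needed for integrability. Our main result covers three
models, which we label by their weight functions. Here $\Gamma$ is the elliptic gamma function,
$\Gamma(qu)=\theta(u)\Gamma(u)$, and $\Delta^{0}=\prod_{i\neq j}\Gamma(x_i/x_j)^{-1}$:
\begin{align*}
\text{(I)}\quad&\Delta=\Delta^{0}\prod_{i<j}\Gamma(tx_ix_j)\,\Gamma(\tl/x_ix_j)
\prod_i\prod_{s=1}^4\Gamma(a_sx_i)\,\Gamma(b_s/x_i),&&\text{type }A_{n-1},\\
\text{(II)}\quad&\Delta=\Delta^{0}\prod_{i<j}\Gamma(tx_ix_j)
\prod_i\Big(\prod_{s=1}^5\Gamma(a_sx_i)\prod_{s=1}^{n+1}\Gamma(b_s/x_i)\Big),&&\text{type }A_{n-1},\\
\text{(III)}\quad&\Delta=\Delta^{0}\prod_{i=1}^3
\frac{\prod_{s=1}^6\Gamma(a_sx_i)\,\Gamma(a_s/x_i)}{\Gamma(x_i)\,\Gamma(1/x_i)},&&\text{type }G_2\ (n=3).
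\end{align*}
Only ratios of shifts of $\Delta$ are used, so no condition on $|q|$ is required. To each weight we
attach an algebra $\cA$ of difference operators, defined by conditions on the zeros and poles of the
coefficients (Definition~\ref{def:adm}).

\begin{theorem}\label{th:main}
Let $n\ge3$. The couplings are arbitrary nonzero numbers, except that $a_s\notin p^\ZZ q^\ZZ$ in
model {\rm(III)}. In each of the three models the algebra $\cA$ is commutative, its elements are
formally self-adjoint with respect to $\Delta$, and it contains $n-1$ algebraically independent
operators.
\end{theorem}

Thus the three models are completely integrable. To our knowledge models (I) and (II) are new for
$n\geq4$, and so is model (III). (For $n=3$ the pair factors in (I) and (II) become external fields,
as in \cite{NNR}.) In the language of \cite{NNR,JKVZ} the models belong to $SU(n)$ with two
antisymmetric and eight fundamental fields, to $SU(n)$ with one antisymmetric and $n+6$ fundamental
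fields, and to $G_2$ with six fundamental fields. The weights (I) and (II) have two more external
couplings than the $A_{n-1}$ elliptic beta integrals of Gustafson and Gustafson--Rakha type
\cite{Sp}.

Several ingredients are borrowed. Describing an algebra of operators by residue and vanishing
conditions, and studying it through leading coefficients, is due to Ginzburg, Kapranov and Vasserot
\cite{GKV} and to Rains \cite{Ra}. Rains recovered van Diejen's model in this way, as a commutative
algebra of self-adjoint operators. The form $B_\lambda$ below is the Hessian of the prepotential of
\cite{IMS}, whose positivity is studied in \cite{JKVZ}. Deducing commutativity from an
anti-involution is Gelfand's trick. The new steps are the commutativity criterion
(Theorem~\ref{th:comm}) and the residue recursion (Lemma~\ref{lem:rec}). Together they take the
place of fusion and dressing.

Section~\ref{sec:adm} defines $\cA$, and section~\ref{sec:comm} proves the criterion. In
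section~\ref{sec:real} we construct all the Hamiltonians of model (I). In section~\ref{sec:trace} we
write the first ones in the form (\ref{eq:tr}), with the upper sign. Section~\ref{sec:ex} treats the
reduction to van Diejen's model, and models (II) and (III).

\section{From weight functions to algebras of difference operators}\label{sec:adm}

Recall that $\theta(pu)=\theta(1/u)=-\theta(u)/u$. Put $(u)_k=\prod_{s=0}^{k-1}\theta(q^su)$ for
$k\ge0$, and $(u)_{-k}=1/(q^{-k}u)_k$. For all integers $k,l$,
\begin{equation}\label{eq:poch}
(p^lu)_k=(-u)^{-kl}q^{-lk(k-1)/2}p^{-kl(l-1)/2}\,(u)_k\,.
\end{equation}

Let $\Phi$ be a reduced irreducible root system which is not of type $C$ (so $A_1$ and $B_2$ are
also excluded). Let $W$ be its Weyl group, $\sigma_\alpha$ the reflections and $Q$ the coroot
lattice. By our assumption every root takes the value $1$ on $Q$. Let $(\ ,\ )$ be the invariant
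form for which the shortest coroots have square $2$. On the torus $\TT=Q\otimes\CC^*$ we write
$x^w$ for the character $w\in Q^*$, $u^\lambda$ for the cocharacter $\lambda\in Q$, and
$(T^\lambda f)(x)=f(q^\lambda x)$. The \emph{root hypersurfaces} are given by $x^\alpha=p^rq^s$,
with $\alpha\in\Phi$ and $r,s\in\ZZ$. Each of them is irreducible.

The couplings form a finite $W$-stable multiset $\Omega$ of pairs $(w,m)\in Q^*\times\CC^*$. It
represents the weight $\Delta=\prod_\Omega\Gamma(mx^w)/\prod_\Phi\Gamma(x^\alpha)$. We assume that
\begin{equation}\label{eq:cubic}
\sum_\Omega w(\lambda)^3=0\qquad\text{for all }\lambda\in Q,
\end{equation}
and that no factor $\theta(q^smx^w)$ vanishes identically on a root hypersurface. For $\lambda\in Q$
define
\begin{equation}\label{eq:NA}
N_\lambda=\prod_{w(\lambda)>0}(mx^w)_{w(\lambda)},\qquad
A_\lambda=\frac{N_\lambda}{\prod_{\alpha(\lambda)>0}(x^\alpha)_{\alpha(\lambda)}},\qquad
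\Delta_\lambda=\frac{\prod_\Omega(mx^w)_{w(\lambda)}}{\prod_\Phi(x^\alpha)_{\alpha(\lambda)}}\,.
\end{equation}
The function $\Delta_\lambda$ stands for $\Delta(q^\lambda x)/\Delta(x)$. One has
\begin{equation}\label{eq:cocycle}
\Delta_\lambda(x)=\frac{A_\lambda(x)}{A_{-\lambda}(q^\lambda x)},\qquad
\Delta_{\lambda+\mu}(x)=\Delta_\lambda(x)\,\Delta_\mu(q^\lambda x).
\end{equation}
From (\ref{eq:poch}) and (\ref{eq:cubic}) we get, for $\beta\in Q$,
\begin{equation}\label{eq:mult}
A_\lambda(p^\beta x)=\mathrm{const}\cdot x^{B_\lambda(\beta,\cdot)}A_\lambda(x),\qquad
\Delta_\lambda(p^\beta x)=\kappa^{(\lambda,\beta)}\Delta_\lambda(x),
\end{equation}
where
\begin{equation}\label{eq:B}
B_\lambda(\beta,\eta)=\frac12\sum_\Phi|\alpha(\lambda)|\,\alpha(\beta)\alpha(\eta)
-\frac12\sum_\Omega|w(\lambda)|\,w(\beta)w(\eta).
\end{equation}
To give $\kappa$, write $\sum w(\lambda)w(\beta)=\iota\,(\lambda,\beta)$ for the sum over a
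$W$-orbit in $\Omega$, and $\sum_\Phi\alpha(\lambda)\alpha(\beta)=2h\,(\lambda,\beta)$. Then
\begin{equation}\label{eq:kappa}
\kappa=(-\sqrt{pq}\,)^{\sum\iota-2h}\prod_{\text{orbits}}m^{-\iota}.
\end{equation}
We fix a square root $\rho$ of $\kappa$. Either root may be taken in models (I) and (II). For model
(III) the choice is made in section~\ref{sec:ex}.

Let $\Sigma_{\alpha,s}$ be the hypersurface $q^sx^\alpha=1$. The \emph{partner} of $\lambda$ on
$\Sigma_{\alpha,s}$ is
\[
\lambda'=\lambda+(s-\alpha(\lambda))\,\alpha^\vee .
\]
It satisfies $q^{\lambda'}x=\sigma_\alpha(q^\lambda x)$ for $x\in\Sigma_{\alpha,s}$.

\begin{definition}\label{def:adm}
A finite sum $D=\sum_{\lambda\in Q}c_\lambda(x)T^\lambda$ with meromorphic coefficients is
\emph{admissible} if:
\begin{itemize}
\item[(A1)] $c_{\sigma\lambda}(\sigma x)=c_\lambda(x)$ for $\sigma\in W$;
\item[(A2)] $c_\lambda(p^\beta x)=\rho^{(\lambda,\beta)}c_\lambda(x)$ for $\beta\in Q$;
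\item[(A3)] $c_\lambda/N_\lambda$ has poles only on root hypersurfaces;
\item[(A4)] along each $\Sigma_{\alpha,s}$, $c_\lambda$ has at most a simple pole and
$c_\lambda+c_{\lambda'}$ has no pole.
\end{itemize}
We denote by $\cA$ the space of admissible operators.
\end{definition}

If $\lambda'=\lambda$, then (A4) says that $c_\lambda$ is regular. For $s=0$, the sum
$c_\lambda+c_{\lambda'}$ is $\sigma_\alpha$-invariant by (A1), so it cannot have a simple pole on
the mirror $\Sigma_{\alpha,0}$. In that case only the order of the pole has to be checked.

\begin{lemma}\label{lem:alg}
The space $\cA$ is an algebra.
\end{lemma}

\begin{proof}
Conditions (A1) and (A2) clearly pass to products. So does (A3), because $(u)_{(k+l)_+}$ divides
$(u)_{k_+}(q^ku)_{l_+}$, where $k_+=\max(k,0)$.

Let $x_0\in\Sigma_{\alpha,s}$ lie on no other root hypersurface. The set
$O=\{q^\lambda x_0\}_{\lambda\in Q}$ is stable under $\sigma_\alpha$. An operator satisfying (A1)
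acts on $\sigma_\alpha$-invariant families $f$ of meromorphic germs at the points of $O$. We claim
that, given (A1) and (A3), condition (A4) holds if and only if holomorphic families are preserved
for all such $x_0$. This last property passes to products, so the claim proves the lemma.

Assume (A4). For $\lambda'\neq\lambda$ we have
\[
c_\lambda f(q^\lambda x)+c_{\lambda'}f(q^{\lambda'}x)=(c_\lambda+c_{\lambda'})f(q^\lambda x)
+c_{\lambda'}\big(f(q^{\lambda'}x)-f(q^\lambda x)\big).
\]
The last difference vanishes on $\Sigma_{\alpha,s}$, so $Df$ is holomorphic at $x_0$. The same
argument applies at every point of $O$.

Conversely, take $f$ equal to $1$ near $q^\lambda x_0$ and $q^{\lambda'}x_0$, and to $0$ elsewhere.
This shows that $c_\lambda+c_{\lambda'}$ is regular. If $\lambda'\ne\lambda$, put $u=q^sx^\alpha$
and take instead $f(q^\lambda x)=u-1$. Invariance gives $f(q^{\lambda'}x)=u^{-1}-1$. Hence
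$c_\lambda(u-1)+c_{\lambda'}(u^{-1}-1)$ is regular, and therefore so is $c_\lambda(u-u^{-1})$.
\end{proof}

The formal adjoint with respect to $\Delta$ is
\begin{equation}\label{eq:adj}
D^\dagger=\sum_\lambda c^\dagger_\lambda T^\lambda,\qquad
c^\dagger_\lambda(x)=\Delta_\lambda(x)\,c_{-\lambda}(q^\lambda x).
\end{equation}
By (\ref{eq:cocycle}) it is an involutive anti-automorphism. If we write
$c_\lambda=A_\lambda\varphi_\lambda$, it becomes
\begin{equation}\label{eq:adjphi}
\varphi^\dagger_\lambda(x)=\varphi_{-\lambda}(q^\lambda x).
\end{equation}

\begin{lemma}\label{lem:adj}
The algebra $\cA$ is stable under $\dagger$.
\end{lemma}

\begin{proof}
Condition (A1) is clear, (A2) follows from $\kappa=\rho^2$, and (A3) from (\ref{eq:adjphi}). To check
(A4) on $\Sigma=\Sigma_{\alpha,s}$, put $k=\alpha(\lambda)$. The roots $\pm\alpha$ contribute to
$\Delta_\lambda$ the factor
\begin{equation}\label{eq:rootfac}
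(-x^\alpha)^{-k}q^{-k(k+1)/2}\,\theta(q^kx^\alpha)/\theta(x^\alpha).
\end{equation}
The other factors are finite and nonzero at a generic point of $\Sigma$. For $x\in\Sigma$ the point
$y=q^\lambda x$ lies on $\Sigma_{\alpha,s-k}$. On that hypersurface the partner of $-\lambda$ is
$\mu=-\lambda+s\alpha^\vee=\sigma_\alpha(-\lambda')$.

If $s=0$, then $\mu=-\lambda$ and $c_{-\lambda}(y)$ is regular. So $c_\lambda^\dagger$ has at most a
simple pole, which suffices. If $s=k\ne0$, then $\lambda'=\lambda$, and the zero of
(\ref{eq:rootfac}) makes $c^\dagger_\lambda$ regular.

Let $s\ne0,k$. By (A1), $c_{-\lambda'}(q^{\lambda'}x)=c_\mu(y')$ with
$y'=\sigma_\alpha(q^{\lambda'}x)$. We have $y'=y$ on $\Sigma$. With $u=q^sx^\alpha$, we also have
$q^{s-k}y^\alpha=u$ and $q^{s-k}y'^\alpha=u^{-1}$. By (A4) for $D$, the functions
$c_{-\lambda}(q^\lambda x)$ and $c_{-\lambda'}(q^{\lambda'}x)$ therefore have the same residue
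along $\Sigma$.

It remains to show that $\Delta_{\lambda'}=-\Delta_\lambda$ on $\Sigma$. By (\ref{eq:cocycle}) this
means $\Delta_{r\alpha^\vee}(y)=-1$ when $y^\alpha=q^{-r}$, where $r=s-k\neq0$. The factors of $w$
and $\sigma_\alpha w$ multiply to $(my^w)_l\,(q^lmy^w)_{-l}=1$, where $l=rw(\alpha^\vee)$. The roots
other than $\pm\alpha$ cancel in the same way. What is left is (\ref{eq:rootfac}) with $k$ replaced
by $2r$ and $x^\alpha$ by $q^{-r}$. It equals $q^{-r}\theta(q^r)/\theta(q^{-r})=-1$.
\end{proof}

\section{Commuting operators}\label{sec:comm}

\begin{theorem}\label{th:comm}
Let $\cN$ be a set of dominant elements of $Q$, and $V$ its real span. Suppose that
\begin{itemize}
\item[\rm(i)] the intersection of the kernels of the forms $B_\nu$, $\nu\in\cN$, is $V$;
\item[\rm(ii)] some $\sigma\in W$ acts as $-1$ on $V$ and as $1$ on $V^\perp$.
\end{itemize}
Then $D^\dagger=D$ for every $D\in\cA$. In particular $\cA$ is commutative.
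\end{theorem}

The proof uses two lemmas. For $0\ne D\in\cA$, call $\lambda$ \emph{leading} if it is dominant and
has maximal length among the vectors with $c_\lambda\ne0$. Such a vector exists by (A1).

\begin{lemma}\label{lem:lead}
If $\lambda$ is leading, then $\varphi_\lambda=c_\lambda/A_\lambda$ is holomorphic on $\TT$, and
$B_\lambda$ is positive semidefinite.
\end{lemma}

\begin{proof}
Let $k=\alpha(\lambda)\ge0$. The partner of $\lambda$ on $\Sigma_{\alpha,s}$ satisfies
$|\lambda'|^2-|\lambda|^2=|\alpha^\vee|^2s(s-k)$. A pole of $c_\lambda$ requires
$\lambda'\neq\lambda$ and $c_{\lambda'}\ne0$, hence $0\le s<k$. Since $\alpha(Q)=\ZZ$, condition
(A2) extends this bound to the hypersurfaces $q^sx^\alpha=p^r$. So the poles of $c_\lambda$ are
cancelled by the denominator of $A_\lambda$. With (A3), this shows that $\varphi_\lambda$ is
holomorphic.

For $\beta\in Q$ and generic $x$, the function $\psi(u)=\varphi_\lambda(u^\beta x)$ is holomorphic on
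$\CC^*$ and is not identically zero. By (\ref{eq:mult}) it satisfies
$\psi(pu)=Cu^{-B_\lambda(\beta,\beta)}\psi(u)$ with $C$ independent of $u$. Thus
$B_\lambda(\beta,\beta)$ is the number of zeros of $\psi$ modulo $p^\ZZ$, which is nonnegative.
\end{proof}

\begin{lemma}\label{lem:null}
Assume {\rm(i)}. If $\lambda$ is dominant and $B_\lambda$ is positive semidefinite, then
$\lambda\in V$ and $V\subset\ker B_\lambda$.
\end{lemma}

\begin{proof}
Let $\nu\in\cN$. Since $\lambda$ and $\nu$ are both dominant,
$|\alpha(\lambda)|\,\alpha(\nu)=|\alpha(\nu)|\,\alpha(\lambda)$ for every root. The same identity
holds for $w$ unless $w(\lambda)w(\nu)<0$. Hence (\ref{eq:B}) gives
\begin{equation}\label{eq:key}
B_\lambda(\nu,\eta)=B_\nu(\lambda,\eta)-\sum_{w(\lambda)w(\nu)<0}|w(\lambda)|\,w(\nu)\,w(\eta).
\end{equation}
Take $\eta=\nu$. The first term on the right vanishes by (i), and the left side is nonnegative. So
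the sum is empty and $B_\lambda(\nu,\nu)=0$. Positivity gives $\nu\in\ker B_\lambda$, and then
(\ref{eq:key}) gives $\lambda\in\ker B_\nu$. This holds for all $\nu\in\cN$, so $\lambda\in V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:comm}]
By Lemma~\ref{lem:adj}, $D-D^\dagger$ is admissible. It therefore suffices to show that there is no
$D\neq0$ in $\cA$ with $D^\dagger=-D$. Suppose that there is one, and let $\lambda$ be leading. The
two lemmas give $\sigma\lambda=-\lambda$ and $V\subset\ker B_\lambda$.

Let $\beta\in V\cap Q$. By (\ref{eq:mult}), the shift $x\mapsto p^\beta x$ multiplies $A_\lambda$ by
a constant $M$. Since $\Delta_\lambda(x)=A_\lambda(x)/A_\lambda(\sigma q^\lambda x)$ and
$\sigma\beta=-\beta$, it multiplies $\Delta_\lambda$ by $M^2$. So $M^2=\rho^{2(\lambda,\beta)}$, and
the shift multiplies $\varphi_\lambda$ by $\pm1$. A holomorphic function on $\CC^*$ with
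$\psi(pu)=\pm\psi(u)$ is constant, as its Laurent expansion shows. Hence $\varphi_\lambda$ is
invariant under the subtorus $\TT_V=(V\cap Q)\otimes\CC^*$.

By (ii) we have $(\sigma-1)Q\subset V\cap Q$, so $\sigma q^\lambda x\in x\,\TT_V$. Therefore
\[
\varphi_\lambda^\dagger(x)=\varphi_{-\lambda}(q^\lambda x)=\varphi_\lambda(\sigma q^\lambda x)
=\varphi_\lambda(x).
\]
This contradicts $\varphi_\lambda^\dagger=-\varphi_\lambda\ne0$. Finally, for $D_1,D_2\in\cA$,
Lemma~\ref{lem:alg} gives $D_1D_2=(D_1D_2)^\dagger=D_2D_1$.
\end{proof}

\section{Explicit realizations: the ten-coupling model}\label{sec:real}

From now on $Q=\{\lambda\in\ZZ^n:\sum\lambda_i=0\}$ and $\TT=\{x_1\cdots x_n=1\}$. We write
$X_S=\prod_{i\in S}x_i$ and $\beta(S)=\sum_{i\in S}\beta_i$, and $X$ denotes the product of all the
variables present.

In model (I), $\Omega$ consists of the pairs $(e_i,a_s)$, $(-e_i,b_s)$, $(e_i+e_j,t)$ and
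$(-e_i-e_j,\tl)$, $i<j$. Condition (\ref{eq:cubic}) is evident, and no weight is proportional to a
root. Formula (\ref{eq:kappa}) gives
\[
\rho^2=\frac{p^2q^2}{ab\,(t\tl)^{n-2}}\,.
\]
Let $I,J\subset\{1,\dots,n\}$ be disjoint with $|I|=|J|$, and let $Z$ be the complement of
$I\cup J$. For $\lambda=\sum_Ie_i-\sum_Je_j$, the function $A_\lambda$ is
\begin{align}
A_{I,J}={}&\frac{\prod_s\prod_{i\in I}\theta(a_sx_i)\prod_{j\in J}\theta(b_s/x_j)}
{\prod_{i\in I,\,j\in J}(x_i/x_j)_2}
\prod_{\{i,i'\}\subset I}(tx_ix_{i'})_2\prod_{\{j,j'\}\subset J}(\tl/x_jx_{j'})_2\nonumber\\
&\times\prod_{k\in Z}\Big(\prod_{i\in I}\frac{\theta(tx_ix_k)}{\theta(x_i/x_k)}
\prod_{j\in J}\frac{\theta(\tl/x_jx_k)}{\theta(x_k/x_j)}\Big).\label{eq:AIJ}
\end{align}
Regard it as a function on $(\CC^*)^n$. The shift $x_k\mapsto px_k$ multiplies it by
\begin{equation}\label{eq:table}
\frac{q}{a\,t^{n-2}X^2}\quad(k\in I),\qquad
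\frac{b\,\tl^{\,n-2}}{p^2qX^2}\quad(k\in J),\qquad
\frac{(\tl/t)^{|I|}}{X_I^2X_J^2}\quad(k\in Z).
\end{equation}
For $r\equiv n\pmod2$ define $\gamma_r=q\,(t/\tl)^{(n-r)/2}/(\rho\,a\,t^{n-2})$. These constants
satisfy
\begin{equation}\label{eq:gamma}
\gamma_r=\frac{\tl}{t}\,\gamma_{r-2},\qquad
\gamma_r^2=\frac{b}{p^2a}\Big(\frac{\tl}t\Big)^{r-2}.
\end{equation}
Let $\mathcal F_r$ be the space of symmetric meromorphic functions on $(\CC^*)^r$ with the following
two properties. Each shift $x_k\mapsto px_k$ multiplies them by $\gamma_rX^{-2}$, and they become
holomorphic after multiplication by
\[
P_r=\prod_{i\ne j}\theta(qx_i/x_j).
\]
Thus $\mathcal F_0=\CC$. For $r\ge1$, $\mathcal F_r$ contains the two-dimensional space
$\mathcal G_r$ spanned by the functions $\theta(zX)\theta(X/\gamma_rz)$, $z\in\CC^*$. We put
$\mathcal G_0=\CC$.

The Hamiltonians will be built from sequences $f_r\in\mathcal F_r$ such that, for $r\geq2$,
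\begin{equation}\label{eq:rec}
f_r(x_1,\dots,x_r)+A^{(r)}_{12}\,f_{r-2}(x_3,\dots,x_r)\quad\text{has no pole along }x_2=qx_1.
\end{equation}
Here $A_{12}^{(r)}$ is (\ref{eq:Aij}) written in $r$ variables. The recursion has the shape of the
kinematical residue equation for form factors \cite{Sm}. We solve it with a gluing lemma, stated so
that it also applies in section~\ref{sec:ex}.

Let $E=\CC^*/p^\ZZ$. We consider two cases.
\begin{itemize}
\item[(a)] $Y=E^r$ with $r\geq2$, $W=S_r$, and $L$ is the pull-back by $X:Y\to E$ of a line bundle
$L_0$ of positive degree.
\item[(b)] $Y=\TT/p^Q$ with $r=n$, $W$ is the Weyl group of $A_{n-1}$ or $G_2$, and $L$ is trivial.
\end{itemize}
Let $S_{ij}\subset Y$ be the image of $\{x_j=qx_i\}$, and let $S=\sum_{i\neq j}S_{ij}$ be the divisor
of the $W$-invariant function $P_r$. We write sections of $L(S)$ as products of $P_r$ and a
meromorphic section of $L$.

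\begin{lemma}\label{lem:glue}
Let $F_{ij}$ be a $W$-covariant family of holomorphic sections of $L(S)|_{S_{ij}}$. If any two of
them agree where their divisors meet, they are the restrictions of a $W$-invariant holomorphic
section of $L(S)$. Agreement is automatic on the mirror of a reflection which exchanges the two
divisors. In particular it holds on $S_{ij}\cap S_{ik}$ and on $S_{ij}\cap S_{kj}$.
\end{lemma}

\begin{proof}
The divisors $S_{ij}$ are smooth. We have $S_{ij}\cap S_{ji}=\emptyset$ because $q^2\notin p^\ZZ$,
and all other pairs are transversal. Three divisors meeting in codimension two would have index
pairs forming a triangle, which would force $q$ or $q^3$ to lie in $p^\ZZ$. So the $F_{ij}$ glue to
a section on $S$ outside a subset of codimension at least two in $S$. A divisor in a smooth variety
is Cohen--Macaulay, so this section extends to all of $S$.

The obstruction to lifting it to an invariant section on $Y$ lies in $H^1(Y,L)^W$. In case (a),
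$Y/W\to E$ is a projective bundle, so this group is $H^1(E,L_0)=0$. In case (b),
$H^1(Y,\mathcal O)$ is the reflection representation, which has no invariants.

For the last statements, note that a reflection acts trivially on the fibres of $L$ over its mirror.
It also acts trivially on those of $\mathcal O(S)$, since the invariant section $P_r$ is generically
nonzero on the mirror. Covariance then gives the agreement.
\end{proof}

\begin{lemma}\label{lem:rec}
Let $r_0\ge0$, $r_0\equiv n\pmod 2$ and $g\in\mathcal G_{r_0}$. There is a solution
$(f_r)_{r\equiv n}$ of (\ref{eq:rec}) with $f_r\in\mathcal F_r$, $f_{r_0}=g$, and $f_r=0$ for
$r<r_0$.
\end{lemma}

\begin{proof}
Put $F_r=P_rf_r$. Using $\theta(u)=-u\theta(1/u)$, condition (\ref{eq:rec}) becomes
\begin{equation}\label{eq:recF}
F_r(y,qy,x_3,\dots,x_r)=-v(y)\prod_{k=3}^rU(y,x_k)\;F_{r-2}(x_3,\dots,x_r),
\end{equation}
where
\[
v(y)=\frac{\theta(q^2)}{\theta(1/q)}\prod_s\theta(a_sy)\,\theta(b_s/qy),\qquad
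U(y,x)=q\,\theta(tyx)\,\theta(\tl/qyx)\,\theta(qx/y)\,\theta(q^2y/x).
\]
It holds for $r\le r_0$, since both sides vanish. Let $r>r_0$, and assume that $F_{r-2}$ has been
constructed. We apply case (a) of Lemma~\ref{lem:glue}, where $L$ has the multipliers
$\gamma_rX^{-2}$.

The right side of (\ref{eq:recF}) is holomorphic, and symmetric in $x_3,\dots,x_r$. Use
(\ref{eq:table}) with $n$ replaced by $r$, together with (\ref{eq:gamma}). This shows that
$A_{12}^{(r)}f_{r-2}$ has the same multipliers as $f_r$ under $x_k\mapsto px_k$ for $k\ge3$, and
under $(x_1,x_2)\mapsto(px_1,px_2)$. So (\ref{eq:recF}) defines a section $F_{12}$ on $S_{12}$, and
by symmetry a covariant family $F_{ij}$.

Up to permutations, two intersections remain to be checked. On $S_{12}\cap S_{23}$, both sections
vanish, because $U(y,q^2y)=U(qy,y)=0$. On $S_{12}\cap S_{34}$, put $x=(y,qy,w,qw,\dots)$ and apply
(\ref{eq:recF}) to $F_{r-2}$. This gives
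\[
F_{12}=v(y)\,v(w)\,U(y,w)\,U(y,qw)\prod_{k\ge5}U(y,x_k)\,U(w,x_k)\;F_{r-4}(x_5,\dots,x_r),
\]
and $F_{34}$ is the same expression with $y$ and $w$ exchanged. They agree because
\[
U(y,w)\,U(y,qw)=q^2\,(tyw)_2\,(\tl/q^2yw)_2\,(qw/y)_2\,(qy/w)_2
\]
is symmetric in $y$ and $w$. Lemma~\ref{lem:glue} now gives $F_r$.
\end{proof}

\begin{theorem}\label{th:I}
For every solution $f=(f_r)$ of (\ref{eq:rec}) with $f_r\in\mathcal F_r$, the operator
\begin{equation}\label{eq:Hf}
H[f]=\sum_{\substack{I\cap J=\emptyset\\|I|=|J|}}A_{I,J}(x)\,f_{|Z|}(x_Z)
\prod_{i\in I}T_i\prod_{j\in J}T_j^{-1}
\end{equation}
is admissible. These operators commute. For each $1\le\ell\le n/2$, choose a basis of
$\mathcal G_{n-2\ell}$ and extend each basis element by Lemma~\ref{lem:rec}. The resulting $n-1$
operators $H[f]$ are algebraically independent.
\end{theorem}

\begin{proof}
\emph{Admissibility.} Conditions (A1) and (A3) are clear. By (\ref{eq:table}) and (\ref{eq:gamma}),
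the shift $x_k\mapsto px_k$ multiplies the coefficient of $T^\lambda$ by
$\gamma_n\rho^{\lambda_k}X^{-2}$. This gives (A2).

Among the hypersurfaces $q^sx_i=x_j$ with $s\geq0$, poles occur only for $s=0$ and $s=1$, and they
are simple. The case $s=0$ follows from (A1). For $s=1$, a pole requires $(\lambda_i,\lambda_j)$ to
be $(0,0)$ or $(1,-1)$, and these two cases are partners. Let $i,j\in Z$. By (\ref{eq:AIJ}),
$A_{I\cup\{i\},J\cup\{j\}}/A_{I,J}$ is the function $A_{ij}$ in the variables $x_Z$, multiplied by
\[
\prod_{l\in I}\frac{\theta(qtx_lx_i)\,\theta(x_l/x_i)}{\theta(tx_lx_j)\,\theta(qx_l/x_j)}
\prod_{l\in J}\frac{\theta(q\tl/x_lx_j)\,\theta(x_j/x_l)}{\theta(\tl/x_lx_i)\,\theta(qx_i/x_l)}\,.
\]
This factor equals $1$ on $x_j=qx_i$. So (A4) reduces to (\ref{eq:rec}).

\emph{Commutativity.} For $1\leq\ell\le n/2$ put $\nu_\ell=(1^\ell,0^{n-2\ell},(-1)^\ell)$ and
$Z_\ell=\{\ell+1,\dots,n-\ell\}$. We have just seen that $A_{\nu_\ell}\,g(X_{Z_\ell})$ has constant
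multipliers under $p^Q$ when $g\in\mathcal G_{n-2\ell}$. Comparing with (\ref{eq:mult}) gives
\[
B_{\nu_\ell}(\beta,\eta)=2\,\beta(Z_\ell)\,\eta(Z_\ell).
\]
The common kernel of these forms is $\{\beta:\beta_i=-\beta_{n+1-i}\}$, which is the span of the
$\nu_\ell$. So Theorem~\ref{th:comm} applies, with $\sigma$ the permutation $i\mapsto n+1-i$.

\emph{Independence.} There are two operators for each $\ell<n/2$, and one for $\ell=n/2$ when $n$ is
even. The total is $n-1$. Order $Q$ lexicographically. The highest term of the operator built from
$g\in\mathcal G_{n-2\ell}$ is $g(X_{Z_\ell})A_{\nu_\ell}T^{\nu_\ell}$, and every $X_{Z_\ell}$
commutes with every $T^{\nu_{\ell'}}$.

Consider a monomial in our operators, of total degree $d_\ell$ in those with index $\ell$. Its
highest term is the corresponding monomial in the functions $g(X_{Z_\ell})$, multiplied by
$\prod_\ell(A_{\nu_\ell}T^{\nu_\ell})^{d_\ell}$. The vector $\sum d_\ell\nu_\ell$ determines the
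$d_\ell$. The highest term of a polynomial relation would therefore give a polynomial relation
between the ratios $g_{\ell,1}(X_{Z_\ell})/g_{\ell,2}(X_{Z_\ell})$ of basis elements, $\ell<n/2$.
These are nonconstant functions of independent coordinates on $\TT$, so there is no such relation.
\end{proof}

This proves Theorem~\ref{th:main} for model (I).

\begin{rmk}
When $\rho=1$ all the coefficients are elliptic. Then $c_0=-\sum_{i\ne j}A_{ij}\,g(X_Z)$ satisfies
(A1)--(A4) together with the coefficients $A_{ij}\,g(X_Z)$, for $g\in\mathcal G_{n-2}$. This gives
the operators (\ref{eq:Hbal}).
\end{rmk}

\section{Commuting traces}\label{sec:trace}

We now give the first Hamiltonians of model (I) in closed form for arbitrary couplings. Put
$\gamma=\gamma_{n-2}$. On $y_1\cdots y_n=q$ define
\begin{align*}
K^-_{ij}&=\frac{\theta(qz/y_iy_j)\prod_s\theta(a_sy_i/q)}{\theta(ty_i^2/q)}
\prod_{k\ne j}\frac{\theta(ty_iy_k/q)}{\theta(y_k/y_j)}+\delta_{ij}\,u^-(y_i),\\
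K^+_{ji}&=\frac{\theta(q/\gamma zy_iy_j)\prod_s\theta(b_s/y_j)}{\theta(\tl/y_j^2)}
\prod_{k\ne i}\frac{\theta(\tl/y_jy_k)}{\theta(y_i/y_k)}+\delta_{ij}\,u^+(y_i),\qquad
d_i=\prod_{k\ne i}\frac{\theta(y_i/y_k)}{\theta(y_i/qy_k)}\,.
\end{align*}
The functions $u^\pm$ are fixed as follows. Under $y\mapsto p^\beta y$, the first term of
$K^\pm_{ii}$ is multiplied by $\mu_\pm^{\beta_i}$, where
\[
\mu_-=\frac{qz^2t^3}{a}\Big(\frac{pq}t\Big)^{n-1},\qquad
\mu_+=\frac{b}{p^2\gamma^2z^2\tl^{\,3}}\Big(\frac{\tl}p\Big)^{n-1}.
\]
The first terms of $K^-_{ii}$ and $K^+_{ii}$ have at most simple poles at $y_i^2\in(q/t)p^\ZZ$ and
at $y_i^2\in\tl p^\ZZ$, respectively. At such a point the product over $k$ is a constant times a
power of $\prod_{k\neq i}(y_k/y_i)=q/y_i^n$. The residues therefore do not depend on the other
variables. Take $z$ generic, so that $\mu_\pm\notin p^\ZZ$. A nontrivial line bundle of degree zero
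on $E$ has no cohomology. Hence there are unique functions with $u^\pm(py)=\mu_\pm u^\pm(y)$ which
cancel these poles and have no others.

\begin{proposition}
Let $e^\partial=\mathrm{diag}(T_1,\dots,T_n)$, $d=\mathrm{diag}(d_1,\dots,d_n)$ and
$(K^{+})^{sl}_{ji}=T_jK^+_{ji}T_j^{-1}$. The operator
\[
H(z)=\mathrm{Tr}\big(e^\partial\,d\,K^-e^{-\partial}(K^+)^{sl}\big)
=\sum_{i,j}T_i\;d_iK^-_{ij}K^+_{ji}\;T_j^{-1}
\]
is admissible. For $i\neq j$, its coefficient of $T_iT_j^{-1}$ is
$A_{ij}\,\theta(zX_Z)\,\theta(X_Z/\gamma z)$. In particular the traces $H(z)$ commute with one
another and with all the $H[f]$.
\end{proposition}

\begin{proof}
The terms with index $i$ are evaluated at $y=q^{e_i}x$, and substitution gives the stated
coefficients. It remains to examine $c_0=\sum_id_iK^-_{ii}K^+_{ii}$. The function $d_i$ has
multiplier $q^{-n\beta_i}$, and $\mu_-\mu_+=q^n$ by (\ref{eq:gamma}). So $c_0$ is elliptic.

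The factor $d_iK^+_{ii}$ has only simple poles, at $x_k\in p^\ZZ x_i$. They cancel in $c_0$ by
symmetry. The factor $K^-_{ii}$ has only simple poles, at $x_j\in qp^\ZZ x_i$. On $x_j=qx_i$ we have
$y_j=y_i$, and the residues of $K^-_{ii}$ and $K^-_{ij}$ are opposite. Also
$d_iK^+_{ii}=d_iK^+_{ji}$ there, because $d_iu^+$ vanishes. This proves (A4).
\end{proof}

\begin{rmk}
Up to a scalar factor, $K^-$ is the matrix of an operator
$\psi(y)\mapsto v^-(y)\psi(q/ty)+\tilde u^-(y)\psi(y)$ on theta functions of order $n$, in the basis
of Lagrange interpolation at $y_1,\dots,y_n$. Komori and Hikami \cite{KH2} used operators of this
form to solve the reflection equation for Belavin's $R$-matrix, and this is what suggested model
(I). For two particles, the classical relation between van Diejen's model and an open chain is
studied in \cite{MZ}. No exchange relation for $K^\pm$ is used or proved here.
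\end{rmk}

\section{Examples}\label{sec:ex}

\paragraph{Example 1: reduction to van Diejen's model.}
Take model (I) with $n=2N$ and $t=1$. Let $\TT'\subset\TT$ be the subtorus $x_{N+i}=1/x_i$, and let
$\bar\imath$ denote the index paired with $i$.

\begin{proposition}
The operators $H[f]$ restrict to commuting operators on $\TT'$. If the sequence $f$ starts with
$f_{n-2}=g$ and $g(1)=1$, the restriction is
$\sum_{i=1}^N\big(V_i(x)T_i+V_i(x^{-1})T_i^{-1}\big)+V_0$, with
\[
V_i=\frac{\prod_{s=1}^4\theta(a_sx_i)\,\theta(b_sx_i)}{\theta(x_i^2)\,\theta(qx_i^2)}
\prod_{k\le N,\,k\ne i}\frac{\theta(\tl x_ix_k)\,\theta(\tl x_i/x_k)}{\theta(x_ix_k)\,\theta(x_i/x_k)}\,.
\]
The function $V_0$ is elliptic, with poles only at $x_i^2\in q^{\pm1}p^\ZZ$.
\end{proposition}

\begin{proof}
No denominator in (\ref{eq:Hf}) vanishes identically on $\TT'$. If $i\in I$ and
$\bar\imath\notin J$, then $A_{I,J}$ contains the factor $\theta(x_ix_{\bar\imath})$, which vanishes
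on $\TT'$. The remaining terms have $J=\bar I$, and their shifts preserve $\TT'$. The formula for
$V_i$ follows from (\ref{eq:Aij}).

Let $j\ne i,\bar\imath$, and consider a generic point of $\TT'$ with $x_j\in qp^\ZZ x_i$. The only
polar hypersurfaces of $c_0$ through it lie over $S_{ij}$ and $S_{\bar\jmath\bar\imath}$. By (A2)
and (A4), $c_0$ becomes holomorphic near this point after adding constant multiples of the
coefficients of $T_iT_j^{-1}$ and $T_{\bar\jmath}T_{\bar\imath}^{-1}$. Both coefficients vanish on
$\TT'$, so $V_0$ is regular there.
\end{proof}

The $V_i$ are the coefficients of van Diejen's Hamiltonian \cite{vD}, with all nine couplings free.
Conditions (A2) and (A4) fix the residues of $V_0$, and hence $V_0$ itself up to a constant.

\paragraph{Example 2: model (II).}
Here $\Omega$ consists of $(e_i+e_j,t)$ for $i<j$, of $(e_i,a_s)$ for $s\le5$, and of $(-e_i,b_s)$
for $s\le n+1$. Condition (\ref{eq:cubic}) holds because
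$\sum_{i<j}(\lambda_i+\lambda_j)^3=(n-4)\sum_i\lambda_i^3$ on $Q$. With $a=\prod a_s$ and
$b=\prod b_s$, we have $\rho^2=p^2q^2/(ab\,t^{n-2})$. Put $\gamma=\rho\,a\,t^{n-3}/q$, let $Z$ be the
complement of $\{i,j\}$, and define
\begin{gather*}
c_{ij}=\varphi_z(x_Z)\,
\frac{\prod_{s}\theta(a_sx_i)\prod_{s}\theta(b_s/x_j)}{\theta(x_i/x_j)\,\theta(qx_i/x_j)}
\prod_{k\in Z}\frac{\theta(tx_ix_k)}{\theta(x_i/x_k)\,\theta(x_k/x_j)}\,,\\
\varphi_z(x_Z)=\theta(\gamma zX_Z)\prod_{k\in Z}\theta(x_k/z).
\end{gather*}
Multiplying $x_i$, $x_k$ ($k\in Z$) or $x_j$ by $p$ multiplies $c_{ij}$ by, respectively,
\begin{equation}\label{eq:multII}
-\frac q{a\,t^{n-2}x_iX^2}\,,\qquad-\frac p{\gamma t\,x_iX}\,,\qquad-\frac b{pq\,x_iX}\,.
\end{equation}

\paragraph{Example 3: model (III).}
Let $n=3$. The roots of $G_2$ are $\pm(e_i-e_j)$ and $\pm e_i$, and $W=S_3\times\{\pm1\}$. The
multiset $\Omega$ consists of $(\pm e_i,a_s)$, $s\le6$. Here $\kappa=(pq/a)^2$ with $a=\prod a_s$,
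and we choose $\rho=pq/a$. For $\{i,j,k\}=\{1,2,3\}$ put $\varphi_z=\theta(zx_k)\,\theta(z/x_k)$ and
\[
c_{ij}=\frac{\varphi_z\,\prod_{s}\theta(a_sx_i)\,\theta(a_s/x_j)}
{\theta(x_i)\,\theta(1/x_j)\,\theta(x_i/x_k)\,\theta(x_k/x_j)\,\theta(x_i/x_j)\,\theta(qx_i/x_j)}\,.
\]
Multiplying $x_i$, $x_k$ or $x_j$ by $p$ multiplies $c_{ij}$ by, respectively,
\begin{equation}\label{eq:multIII}
\frac{q\,x_k}{aX^2}\,,\qquad\frac{x_k}X\,,\qquad\frac{a\,x_k}{p^2qX^2}\,.
\end{equation}

The next theorem completes the proof of Theorem~\ref{th:main}.

\begin{theorem}
In models {\rm(II)} and {\rm(III)}, for every $z\in\CC^*$ there is an elliptic function $c_0$ such
that $H(z)=\sum_{i\ne j}c_{ij}T_iT_j^{-1}+c_0$ is admissible. The algebra $\cA$ is commutative, and
the span of the $H(z)$ contains $n-1$ algebraically independent operators. If $\rho=1$, one may take
$c_0=-\sum_{i\neq j}c_{ij}$.
\end{theorem}

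\begin{proof}
\emph{Admissibility.} In both models $c_{ij}=A_{e_i-e_j}\varphi_z$, so (A1) and (A3) hold. The
multiplier of $c_{ij}$ under $p^{e_l-e_{l'}}$ on $\TT$ is the ratio of its multipliers for $x_l$ and
$x_{l'}$, taken at $X=1/p$. At $X=1/p$, consecutive entries of (\ref{eq:multII}) have ratio $\rho$,
and so do those of (\ref{eq:multIII}). This gives (A2).

The poles of $c_{ij}$ are simple. Among the $\Sigma_{\alpha,s}$ they lie only on mirrors and on
$x_j=qx_i$. It remains to find an invariant elliptic function $c_0$, with simple poles on $S$ only,
such that $c_0+c_{ij}$ is regular along $x_j=qx_i$. If $\rho=1$, the stated function works.

In general we apply case (b) of Lemma~\ref{lem:glue} to the restrictions $F_{ij}$ of $-P_nc_{ij}$ to
$x_j=qx_i$. By (A2) they are sections of $\mathcal O(S)|_{S_{ij}}$. The computation leading to
(\ref{eq:recF}) shows that $F_{ij}$ is a holomorphic function multiplied by
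\[
P_{n-2}(x_Z)\prod_{k\in Z}\theta(qx_k/x_i)\,\theta(qx_j/x_k)\quad\text{in (II)},\qquad
\frac{\theta(x_i^{-3})\,\theta(x_j^3)}{\theta(x_i)\,\theta(1/x_j)}\quad\text{in (III)}.
\]
Both expressions are holomorphic. In (II), $F_{ij}$ vanishes on $S_{ki}$, $S_{jk}$ and $S_{kl}$ for
$k,l\in Z$, so all the required agreements hold. In (III), $S_{ki}\cap S_{ij}$ consists of points
with $x_i^3\in p^\ZZ$. There $F_{ki}$ and $F_{ij}$ both vanish, unless $x_i\in p^\ZZ$. In that case
the point lies on the mirror of $\sigma_{e_i}$, which exchanges $S_{ki}$ and $S_{ij}$, so agreement
is automatic. The lemma gives a section $F$, and we take $c_0=F/P_n$.

\emph{Commutativity.} Let $\nu=e_1-e_n$, which is dominant for a suitable choice of chamber, and let
$Z=\{2,\dots,n-1\}$. The multipliers of $\varphi_z$ and (\ref{eq:mult}) give, in both models,
\[
B_\nu(\beta,\eta)=\beta(Z)\,\eta(Z)+\sum_{k\in Z}\beta_k\eta_k\,.
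\]
The kernel of this form is the line through $\nu$. So Theorem~\ref{th:comm} applies, with
$\cN=\{\nu\}$ and $\sigma$ the transposition of $1$ and $n$.

\emph{Independence.} As a function of $z$, $\varphi_z(x_Z)$ lies in a fixed space of theta functions
of order $n-1$. This space has dimension $n-1$. The zeros of $\varphi_z$ include the $n-2$ arbitrary
points $x_k$, $k\in Z$, so every element of the space is proportional to some $\varphi_z(x_Z)$.
Choose $z_1,\dots,z_{n-1}$ at which evaluation gives coordinates on this space. Then the functions
$\varphi_{z_l}(x_Z)$ satisfy no homogeneous polynomial relation.

The lexicographically highest term of $H(z_l)$ is $\varphi_{z_l}A_\nu T^\nu$, and $\varphi_{z_l}$
commutes with $T^\nu$. The part of top degree of a polynomial relation between the $H(z_l)$ would
therefore give a homogeneous relation between the $\varphi_{z_l}$. Hence the $H(z_l)$ are
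algebraically independent.
\end{proof}

\begin{rmk}
All the results above concern algebras of operators on meromorphic functions. We have not studied
self-adjoint extensions or joint spectra, and we do not know whether the $n-1$ Hamiltonians generate
$\cA$. Theorem~\ref{th:comm} can also be tested on other entries of the list in \cite{JKVZ}. For
those, the existence of enough admissible operators remains to be proved.
\end{rmk}

\end{document}
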